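\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\gp}{\mathfrak p}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}

\title{Polynomial Injections and the $abc$ Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

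The forms of the $abc$ conjecture that we use are stated precisely in \S\ref{history}.

Over the rational numbers, our main results (Theorems \ref{main1} and \ref{main2}) come down to the following statement. As usual, $\rad(N)$ is the product of the primes dividing $N$.

\begin{theorem}\label{intro}
Suppose there are constants $\kappa$ and $C$ such that
$c\le C\rad(abc)^\kappa$ for all coprime positive integers with $a+b=c$.
\begin{enumerate}
\item There is a binary form $f\in\Z[x,y]$ such that $f:\Q\times\Q\to\Q$ is injective.
\item If such a $C$ exists for every $\kappa>1$, then for every sufficiently large prime $p$ one can take
$$
f(x,y)=\prod_{i=1}^{9}\bigl((ip+1)x^3+py^3\bigr)^{i}.
$$
\end{enumerate}
\end{theorem}

The hypothesis of (2) is the $abc$ conjecture. A proof of that conjecture, over number fields, was announced by OpenAI in December 2026 \cite{OAIabc}. Combined with that result, Theorem \ref{intro} answers H.~Friedman's question of whether some polynomial is injective on $\Q\times\Q$.

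We have not checked the announced proof. For that reason every statement below that needs $abc$ carries it as an explicit hypothesis, and what we prove is the implication. The implication is itself new: earlier constructions of an injection needed either the Bombieri--Lang conjecture for surfaces or a four-term generalization of $abc$ (see \S\ref{history}).

Part (1) of Theorem \ref{intro} extends to any number of variables and to all finitely generated fields of characteristic zero (Theorem \ref{main3}).

The proof rests on the fact that the exponents in $f$ are different from one another. Let $F(U,V)=\prod_{i=1}^9(U-iV)^i$. If a prime $q>9$ divides one linear factor of $F(u,v)$ exactly once, then the exponent of $q$ in $F(u,v)$ tells us which factor it divides, and so tells us the point $(u:v)$ modulo $q$. The $abc$ inequality supplies so many such primes that these congruences determine the point. Only the class of $F(u,v)$ modulo $45$th powers is used, and this leads to the central notion of the paper.

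\begin{definition}\label{disc}
Let $\be=(e_1,\dots,e_k)$ be a sequence of $k\ge3$ positive integers, and put
$$
n:=e_1+\dots+e_k,\qquad F_\be(U,V):=\prod_{i=1}^k(U-iV)^{e_i}.
$$
The points of $A:=\{1,\dots,k\}\subset\PP^1$ are the {\bf marks}. Let $K$ be a field of characteristic zero.
\begin{itemize}
\item The {\bf power class} of $s=(u:v)\in\PP^1(K)\setminus A$ is the class $\delta(s)$ of $F_\be(u,v)$ in $K^\times/K^{\times n}$. It is independent of the coordinates chosen, because $F_\be$ has degree $n$.
\item A {\bf collision} over $K$ is a pair of distinct points of $\PP^1(K)\setminus A$ with the same power class.
\item The sequence $\be$ is {\bf discriminating} for $K$ if there are only finitely many collisions over $K$.
\end{itemize}
\end{definition}

We show that $abc$ makes $(1,2,\dots,9)$ discriminating. In the language of curves this reads as follows (see Corollary \ref{geometry}).

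\begin{corollary}\label{introtwist}
Suppose the $abc$ conjecture holds over $\Q$. For all but finitely many classes $c\in\Q^\times/\Q^{\times45}$, the curve
$$
c\,y^{45}=(x-1)(x-2)^2\cdots(x-9)^9
$$
has at most one rational point with $y\neq0$.
\end{corollary}

\part{Friedman's question and the $abc$ conjecture}

\section{Polynomial injections over number fields}\label{history}

Cantor's pairing polynomial is injective on pairs of natural numbers. The corresponding question for rational numbers is recorded in \cite[Remarque 10]{Cor}.

\begin{question}[H.~Friedman]\label{friedman}
Is there $f\in\Q[x,y]$ such that $f:\Q\times\Q\to\Q$ is injective?
\end{question}

D.~Zagier suggested $x^7+3y^7$ as a candidate. G.~Cornelissen \cite{Cor} observed that the four-term $abc$ conjecture of J.~Browkin and J.~Brzezi\'nski would make $x^n+3y^n$ injective for large odd $n$, and he constructed injections over function fields. B.~Poonen \cite{Po} proved that a number field admits an injection as soon as there is one binary form $F$ for which the rational points of the surface $F(x,y)=F(z,w)$ are not Zariski dense. The Bombieri--Lang conjecture predicts that such forms exist.

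Without assuming any conjecture, H.~Pasten \cite{Pa} found regular functions that are injective on the rational points of affine open subsets of $E\times E$, where $E$ is an elliptic curve of positive rank. Very recently, polynomial maps $\Q^m\to\Q$ with computably finite fibers were constructed in \cite[\S3]{ER}. That construction bounds the height of a rational number in terms of the square class of a polynomial value at that number, so it too recovers information about a point from a power class.

\subsection*{The hypotheses}
Let $K$ be a number field. We write $h$ for the absolute logarithmic height on $\PP^1(K)$, and $w_K$ for the number of roots of unity in $K$. For a nonzero prime ideal $\gp$ of its ring of integers, put $\deg\gp:=(\log\mathbf N\gp)/[K:\Q]$. If $T\subset\PP^1(K)$ is finite and $s\in\PP^1(K)\setminus T$, the {\bf radical} of $s$ along $T$ is
$$
N_T(s):=\sum\deg\gp,
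$$
the sum being over the primes $\gp$ modulo which $s$ is congruent to a point of $T$.

\begin{definition}
For $\kappa\ge1$, let $abc(K,\kappa)$ be the assertion that
$$
h(s)\le\kappa\,N_{\{0,1,\infty\}}(s)+O(1)\qquad\text{for all $s\in K\setminus\{0,1\}$}.
$$
The {\bf $abc$ conjecture over $K$} says that $abc(K,\kappa)$ holds for every $\kappa>1$. The {\bf weak $abc$ conjecture over $K$} says that it holds for some $\kappa$.
\end{definition}

Here and below, $O(1)$ may depend on the field and the other fixed data, but never on the points. If $s=u/v\in\Q\setminus\{0,1\}$ is in lowest terms, then $N_{\{0,1,\infty\}}(s)=\log\rad(uv(u-v))$. Hence $abc(\Q,\kappa)$ is equivalent to the inequality in Theorem \ref{intro}.

\subsection*{Methods taken from earlier work}
The passage from three marks to many by a Belyi map is due to N.~Elkies \cite{El}. A.~Granville \cite{Gr} used it to bound the heights of points on quadratic twists. Proving that two numbers are equal by making them congruent modulo too large an ideal is a standard step in work on Hilbert's Tenth Problem; see for example B.~Mazur, K.~Rubin and A.~Shlapentokh \cite[Lemma 11.1]{MRS}.

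The argument closest to our count in \S\ref{count} is that of H.~Pasten and X.~Vidaux \cite[Lemmas 2.2 and 6.2]{PV}. They use $abc$ to produce many primes of odd multiplicity, and compare these with the height of the difference between a number and a Galois conjugate. Their congruences come from an existential formula. Ours come from the unequal exponents of \S\ref{separated}, which are the new ingredient. Finally, the substitution used in \S\ref{forms} to avoid finitely many exceptions is a variant of \cite[Lemma 2.3]{Po}.

\section{Main theorems: injections from power classes}

\subsection*{Results for number fields}

\begin{theorem}\label{main1}
Let $K$ be a number field.
\begin{enumerate}
\item If the $abc$ conjecture holds over $K$, then $(1,2,\dots,9)$ is discriminating for $K$.
\item If the weak $abc$ conjecture holds over $K$, then there is a sequence of at least nine distinct positive integers, with sum prime to $w_K$, that is discriminating for $K$.
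\end{enumerate}
\end{theorem}

The next theorem involves no conjecture.

\begin{theorem}\label{main2}
Let $\be$ be discriminating for a number field $K$, and let $r\ge2$ be an integer. Suppose $rn$ is prime to $w_K$. Then for every sufficiently large prime $p$ the form
\begin{equation}\label{form}
f(x,y):=F_\be(x^r+py^r,\,-px^r)=\prod_{i=1}^k\bigl((ip+1)x^r+py^r\bigr)^{e_i}
\end{equation}
is injective on $K\times K$.
\end{theorem}

These theorems are proved in \S\ref{count} and \S\ref{forms}. Theorem \ref{intro} follows by taking $K=\Q$ and $r=3$, since $w_\Q=2$ and $1+2+\dots+9=45$ is odd.

\begin{remark}
It is enough that $p$ be unramified in $K$ and that $\log p$ exceed the height of every point occurring in a collision. Our bound for those heights is effective in terms of the constants in the $abc$ inequality. We do not name a particular $p$, since that would require a numerical value for those constants.
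\end{remark}

\subsection*{Results for finitely generated fields}

\begin{theorem}\label{main3}
Let $L$ be a finitely generated field of characteristic zero, and let $K$ be the algebraic closure of $\Q$ in $L$. If the weak $abc$ conjecture holds over $K$, then for every $m\ge1$ there is a form $f_m\in\Z[x_1,\dots,x_m]$ that is injective on $L^m$.
\end{theorem}

The proof is in \S\ref{fg}.

\begin{remark}
An infinite finitely generated field of characteristic $\ell>0$ contains an element $t$ that is not an $\ell$th power, and then $x^\ell+ty^\ell$ is injective \cite{Cor}. So, given weak $abc$ over all number fields, a finitely generated field admits a polynomial injection in two variables exactly when it is infinite.
\end{remark}

\part{On the arithmetic of the marked projective line}

\section{Contacts and heights}

\begin{definition}
Let $\ord_\gp$ be a normalized discrete valuation of a field $K$, and let $s=(u:v)$ and $t=(u':v')$ be distinct points of $\PP^1(K)$. Their {\bf contact} at $\gp$ is
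$$
m_\gp(s,t):=\ord_\gp(uv'-u'v)-\min(\ord_\gp u,\ord_\gp v)-\min(\ord_\gp u',\ord_\gp v').
$$
We call the coordinates $(u,v)$ {\bf primitive at $\gp$} if $\min(\ord_\gp u,\ord_\gp v)=0$.
\end{definition}

The contact is a nonnegative integer that does not depend on the coordinates. It is positive exactly when $s$ and $t$ are congruent modulo $\gp$.

\begin{lemma}\label{liouville}
Let $K$ be a number field.
\begin{enumerate}
\item For distinct $s,t\in\PP^1(K)$ we have
$$
\sum_\gp m_\gp(s,t)\deg\gp\le h(s)+h(t)+\log2 .
$$
\item Fix a form $G\in\Z[U,V]$ of degree $d$. If $s\in\PP^1(K)$ is not a zero of $G$, then the primes modulo which $s$ is a zero of $G$ have total degree at most $d\,h(s)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize the absolute values $\|\cdot\|_\nu$ of $K$ so that the product formula holds and $\log\|z\|_\gp=-\ord_\gp(z)\deg\gp$. Write $\|u,v\|_\nu:=\max(\|u\|_\nu,\|v\|_\nu)$, so that $h(u:v)=\sum_\nu\log\|u,v\|_\nu$. By the product formula,
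$$
\sum_\nu\log\frac{\|u,v\|_\nu\,\|u',v'\|_\nu}{\|uv'-u'v\|_\nu}=h(s)+h(t).
$$
The term at a prime $\gp$ is $m_\gp(s,t)\deg\gp$. By the triangle inequality the archimedean terms add up to at least $-\log2$. This proves (1).

Similarly $\sum_\nu\log\bigl(\|u,v\|_\nu^d/\|G(u,v)\|_\nu\bigr)=d\,h(s)$. The archimedean terms are bounded below in terms of $G$. The term at $\gp$ is nonnegative, and it is at least $\deg\gp$ if $s$ is a zero of $G$ modulo $\gp$. This proves (2).
\end{proof}

\section{The radical along many marks}

We use two standard facts. If $\phi\in\Q(X)$ has degree $d\ge1$, then $h(\phi(s))=d\,h(s)+O(1)$. And by Belyi's lemma \cite[\S12.2]{BG}, for every finite set $A\subset\PP^1(\Q)$ there is a nonconstant $\phi\in\Q(X)$ such that $\phi(A)$ and all branch points of $\phi$ lie in $\{0,1,\infty\}$.

\begin{lemma}\label{radical}
Let $K$ be a number field and $A=\{1,\dots,k\}$ with $k\ge3$. Let $s$ range over $\PP^1(K)\setminus A$.
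\begin{enumerate}
\item If $abc(K,\kappa)$ holds, then $N_A(s)\ge\dfrac{k}{3\kappa}\,h(s)-O(1)$.
\item If the $abc$ conjecture holds over $K$, then $N_A(s)\ge(k-2-\epsilon)\,h(s)-O(1)$ for each $\epsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le i\le k$ let $T_i\subset A$ consist of the three marks congruent to $i$, $i+1$, $i+2$ modulo $k$. Choose $\gamma_i\in\mathrm{PGL}_2(\Q)$ carrying $T_i$ onto $\{0,1,\infty\}$. Modulo all but finitely many primes, $\gamma_i$ reduces to an automorphism of $\PP^1$. So $abc(K,\kappa)$, applied to $\gamma_i(s)$, gives
$$
h(s)\le\kappa N_{T_i}(s)+O(1).
$$
Modulo a prime of residue characteristic greater than $k$, the point $s$ is congruent to at most one mark, and each mark lies in $T_i$ for three values of $i$. Hence $\sum_iN_{T_i}(s)\le3N_A(s)+O(1)$. Summing over $i$ proves (1).

Assertion (2) is the theorem of Elkies \cite{El}, and we recall its proof. Take $\phi$ from Belyi's lemma and write $\phi=P/Q$, with forms $P,Q\in\Z[U,V]$ of degree $d$ having no common zero. By the Riemann--Hurwitz formula, $PQ(P-Q)$ has exactly $d+2$ distinct zeros, and the marks are among them. Let $G\in\Z[U,V]$ be a form of degree $d+2-k$ whose zeros are the remaining ones. Then $PQ(P-Q)$ divides a power of $G\prod_i(U-iV)$ in $\Q[U,V]$.

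We may ignore the finitely many $s$ that are zeros of $G$. Suppose $\phi(s)$ is congruent to $0$, $1$ or $\infty$ modulo $\gp$. Then $s$ is a zero of $PQ(P-Q)$ modulo $\gp$. If $\gp$ lies outside a fixed finite set, it follows that modulo $\gp$ the point $s$ is a mark or a zero of $G$. Now $abc(K,\kappa)$ and Lemma \ref{liouville}(2) give
$$
d\,h(s)\le\kappa\bigl(N_A(s)+(d+2-k)h(s)\bigr)+O(1).
$$
Choosing $\kappa>1$ with $d-d/\kappa\le\epsilon$ proves (2).
\end{proof}

\section{Separated exponents}\label{separated}

\begin{definition}
Let $M$ be a positive integer. The sequence $\be$ is {\bf $M$-separated} if
$$
m\,e_i\not\equiv m'e_j\pmod n
$$
whenever $i\ne j$, $1\le m\le M$ and $0\le m'\le M$.
\end{definition}

\begin{example}\label{distinct}
Since $0<e_i<n$ for every $i$, a sequence is $1$-separated exactly when its entries are distinct.
\end{example}

\begin{lemma}\label{exist}
Given positive integers $M$ and $w$, there is an $M$-separated sequence of length $k\ge\max(9,2M)$ with $n\equiv1\pmod w$.
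\end{lemma}

\begin{proof}
Choose $k\ge\max(9,2M)$ with $k\equiv1\pmod{2w}$, and then a multiple $b$ of $w$ with $b>Mk$. Put $e_i:=b+i$. Both $k$ and $(k+1)/2$ are congruent to $1$ modulo $w$, so
$$
n=kb+k(k+1)/2\equiv1\pmod w .
$$
For $0\le m\le M$ we have $0\le me_i\le2Mb\le kb<n$. Therefore a congruence $me_i\equiv m'e_j\pmod n$, with $1\le m\le M$ and $0\le m'\le M$, is an equality:
$$
(m-m')b=m'j-mi .
$$
The right side has absolute value at most $Mk<b$. Hence $m=m'$, and then $i=j$.
\end{proof}

Call a discrete valuation $\gp$ of a field of characteristic zero {\bf good} if its residue characteristic is zero or greater than $k$. The marks are distinct modulo a good $\gp$. So for $s\notin A$, at most one term is nonzero in the sum
$$
m_\gp(s):=\sum_{i=1}^k m_\gp(s,i).
$$

\begin{lemma}\label{local}
Let $\be$ be $M$-separated, let $(s,t)$ be a collision over a field of characteristic zero, and let $\gp$ be a good valuation of that field. If
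$$
1\le m_\gp(s)\le M\qquad\text{and}\qquad m_\gp(t)\le M,
$$
then $s$ and $t$ are congruent modulo $\gp$.
\end{lemma}

\begin{proof}
Let $i$ be the mark congruent to $s$, and suppose $t$ is not congruent to $i$. If $t$ is congruent to a mark, call that mark $j$. Otherwise $m_\gp(t)=0$, and we let $j$ be any mark other than $i$. In coordinates $s=(u:v)$ and $t=(u':v')$ that are primitive at $\gp$ we have
$$
\ord_\gp F_\be(u,v)=m_\gp(s)\,e_i,\qquad \ord_\gp F_\be(u',v')=m_\gp(t)\,e_j .
$$
These integers are congruent modulo $n$, because $\delta(s)=\delta(t)$. As $i\ne j$, this contradicts the assumption that $\be$ is $M$-separated.
\end{proof}

\part{Proofs of the main theorems}

\section{Recovering a point from its power class}\label{count}

\begin{proposition}\label{key}
Let $K$ be a number field and let $\be$ be $M$-separated. Suppose $\rho\le k$ is a real number such that
\begin{gather}
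N_A(s)\ge\rho\,h(s)-O(1)\qquad\text{for all $s\in\PP^1(K)\setminus A$},\label{lower}\\
\rho-\frac{2(k-\rho)}{M}>2.\label{numeric}
\end{gather}
Then $\be$ is discriminating for $K$.
\end{proposition}

\begin{proof}
All sums in this proof are over the good primes of $K$. For $s\notin A$ put
$$
R(s):=\sum_{m_\gp(s)\ge1}\deg\gp,\qquad B(s):=\sum_{m_\gp(s)>M}\deg\gp .
$$
Only finitely many primes fail to be good, so \eqref{lower} gives
\begin{equation}\label{R}
R(s)\ge\rho\,h(s)-O(1).
\end{equation}
A prime counted by $B(s)$ has $m_\gp(s)\ge1+M$. Applying Lemma \ref{liouville}(1) to $s$ and each of the $k$ marks, we get
$$
R(s)+M\,B(s)\le\sum_\gp m_\gp(s)\deg\gp\le k\,h(s)+O(1).
$$
Together with \eqref{R} this yields
\begin{equation}\label{B}
B(s)\le\frac{k-\rho}{M}\,h(s)+O(1).
\end{equation}

Now let $(s,t)$ be a collision, ordered so that $h(t)\le h(s)$. By Lemma \ref{local}, $s$ and $t$ are congruent modulo every prime that is counted by $R(s)$ but by neither $B(s)$ nor $B(t)$. Since $s\ne t$, Lemma \ref{liouville}(1) shows that
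$$
R(s)-B(s)-B(t)\le h(s)+h(t)+\log2\le2h(s)+\log 2 .
$$
Insert \eqref{R}, and \eqref{B} for both $s$ and $t$. Because $k-\rho\ge0$ and $h(t)\le h(s)$, the result is
$$
\Bigl(\rho-\frac{2(k-\rho)}{M}-2\Bigr)h(s)\le O(1).
$$
By \eqref{numeric}, $h(s)$ is bounded, and hence so is $h(t)$. Northcott's theorem leaves only finitely many pairs $(s,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For (1) take $k=9$ and $M=1$, as Example \ref{distinct} allows. By Lemma \ref{radical}(2) with $\epsilon=1/4$, inequality \eqref{lower} holds with $\rho=27/4$. The left side of \eqref{numeric} is then $9/4$, so Proposition \ref{key} applies.

For (2), suppose $abc(K,\kappa)$ holds and fix an integer $M\ge12\kappa$. Let $\be$ be given by Lemma \ref{exist} with $w=w_K$. It has at least nine entries, they are distinct by Example \ref{distinct}, and their sum is prime to $w_K$. By Lemma \ref{radical}(1), inequality \eqref{lower} holds with $\rho=k/(3\kappa)\le k$. Since $k\ge2M\ge24\kappa$,
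$$
\rho-\frac{2(k-\rho)}M>\frac k{3\kappa}-\frac k{6\kappa}=\frac k{6\kappa}\ge4,
$$
and again Proposition \ref{key} applies.
\end{proof}

\section{Injective forms over number fields}\label{forms}

Fix $\be$, an integer $r\ge2$ and a prime $p$, and let $f$ be the form \eqref{form}. For a field $L$ of characteristic zero put
$$
\Sigma(L):=\{\infty\}\cup\{-z^r-1/p: z\in L\}\subset\PP^1(L).
$$

\begin{lemma}\label{criterion}
Suppose that $1$ is the only $rn$-th root of unity in $L$, that $\Sigma(L)$ contains no mark, and that $\delta$ is injective on $\Sigma(L)$. Then $f$ is injective on $L\times L$.
\end{lemma}

\begin{proof}
For $(x,y)\in L^2$ put $(u,v):=(x^r+py^r,-px^r)$. If $(x,y)\ne(0,0)$ then $(u,v)\ne(0,0)$. In that case $(u:v)$ is $\infty$ when $x=0$, and is $-(y/x)^r-1/p$ otherwise. So $(u:v)$ lies in $\Sigma(L)$ and is not a mark. It follows that $f(x,y)=F_\be(u,v)$ vanishes only at $(0,0)$.

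Suppose $f(x,y)=f(x',y')\ne0$, and define $(u',v')$ in the same way from $(x',y')$. The points $(u:v)$ and $(u':v')$ of $\Sigma(L)$ have the same power class, so they are equal. Write $(u',v')=\lambda(u,v)$ with $\lambda\in L^\times$. Then $\lambda^n=1$, so $\lambda=1$. Hence $x^r=x'^r$ and $y^r=y'^r$, and therefore $(x,y)=(x',y')$.
\end{proof}

\begin{lemma}\label{avoid}
Let $\be$ be discriminating for a number field $K$. If $p$ is sufficiently large, then $\Sigma(K)$ contains no mark and $\delta$ is injective on $\Sigma(K)$.
\end{lemma}

\begin{proof}
Take $p$ unramified in $K$, with $\log p$ greater than the height of every point occurring in a collision. Let $s=-z^r-1/p$ with $z\in K$, and let $\gp$ divide $p$. Then $\ord_\gp(1/p)=-1$, whereas $\ord_\gp(z^r)\ne-1$ because $r\ge2$. Hence $\ord_\gp(s)\le-1$. In particular $s$ is not a mark, and
$$
h(s)\ge\sum_{\gp\mid p}\deg\gp=\log p .
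$$
So $\infty$ is the only point of $\Sigma(K)$ that can occur in a collision. A collision has two distinct points, so none is contained in $\Sigma(K)$.
\end{proof}

Theorem \ref{main2} is the combination of Lemmas \ref{criterion} and \ref{avoid}.

\section{Finitely generated fields}\label{fg}

Over a function field, the Riemann--Hurwitz formula takes the place of $abc$.

\begin{lemma}\label{ff}
Let $L/L_0$ be a function field in one variable, of characteristic zero and genus $g$, with $L_0$ algebraically closed in $L$. Suppose $\be$ has $k\ge9$ entries, all distinct. If $(s,t)$ is a collision over $L$, then $s$ and $t$ have degree at most $6g$ as maps to $\PP^1$.
\end{lemma}

\begin{proof}
View $s$ and $t$ as maps from the corresponding smooth projective curve over an algebraic closure of $L_0$. Every point $P$ of this curve defines a good valuation. We may assume that $d:=\deg s\ge\deg t$ and that $d>0$. Then $\sum_Pm_P(s)=kd$, and Riemann--Hurwitz gives
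$$
\sum_P\max(m_P(s)-1,0)\le2d+2g,\qquad \sum_P\max(m_P(t)-1,0)\le2d+2g .
$$
(If $t$ is constant, the second sum is zero.) As $m\le2(m-1)$ for $m\ge2$, at least $kd-2(2d+2g)$ points have $m_P(s)=1$. At most $2d+2g$ of these have $m_P(t)\ge2$. At all the others $s(P)=t(P)$, by Lemma \ref{local} with $M=1$.

The points where the distinct maps $s$ and $t$ agree are the zeros of a nonzero section of $s^*\mathcal O(1)\otimes t^*\mathcal O(1)$, so there are at most $2d$ of them. Thus $kd-3(2d+2g)\le2d$, and $d\le(k-8)d\le6g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Choose a transcendence basis $\tau_1,\dots,\tau_N$ of $L/\Q$, and let $L_j$ be the algebraic closure of $\Q(\tau_1,\dots,\tau_j)$ in $L$. Then $L_0=K$ is a number field and $L_N=L$. Each $L_j/L_{j-1}$ is as in Lemma \ref{ff}, say of genus $g_j$. Choose $\be$ by Theorem \ref{main1}(2), then a prime $r$ greater than $w_K$ and every $6g_j$, and then $p$ by Lemma \ref{avoid}.

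We check the hypotheses of Lemma \ref{criterion}. The roots of unity of $L$ lie in $K$, and $rn$ is prime to $w_K$. If $-z^r-1/p$ were a mark with $z\in L$, then $z$ would be algebraic, hence in $K$, and Lemma \ref{avoid} excludes this.

We show by induction on $j$ that $\Sigma(L_j)$ contains no collision over $L_j$. The case $j=0$ is Lemma \ref{avoid}. Let $j\ge1$ and suppose $(s,t)$ is such a collision. If $z\in L_j\setminus L_{j-1}$, then $-z^r-1/p$ has degree at least $r>6g_j$. So Lemma \ref{ff} forces $s,t\in\Sigma(L_{j-1})$. An element of $L_{j-1}$ that is an $n$th power in $L_j$ is already one in $L_{j-1}$. Hence $(s,t)$ is a collision over $L_{j-1}$, contrary to the induction hypothesis.

By Lemma \ref{criterion}, $f$ is injective on $L\times L$. Now put $f_1:=x_1$ and
\begin{equation}\label{iterate}
f_{m+1}:=f\bigl(f_m(x_1,\dots,x_m),\,x_{m+1}^{\deg f_m}\bigr).
\end{equation}
Each $f_m$ is a form of degree $(rn)^{m-1}$, and raising to this power is injective on $L$. By induction $f_m$ is injective on $L^m$.
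\end{proof}

\part{Consequences and questions}

\section{Rational points}

\begin{corollary}\label{geometry}
Suppose the $abc$ conjecture holds over the number field $K$, and let $F(U,V)=\prod_{i=1}^9(U-iV)^i$.
\begin{enumerate}
\item For all but finitely many classes $c\in K^\times/K^{\times45}$, all $K$-points of the curve $cy^{45}=F(x,1)$ with $y\ne0$ have the same $x$-coordinate.
\item All but finitely many $K$-points of the surface $F(x,y)=F(z,w)$ in $\PP^3$ lie on the $81$ lines $x-iy=z-jw=0$ $(1\le i,j\le9)$ or on the $45$ lines $z-\zeta x=w-\zeta y=0$ $(\zeta^{45}=1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main1}(1) there are finitely many collisions. In (1), two different $x$-coordinates would form a collision of power class $c$.

In (2), a point with $F(x,y)=0$ lies on a line of the first kind. Any other point with $(x:y)=(z:w)$ lies on a line of the second kind. For each remaining point the pair $((x:y),(z:w))$ is a collision, and a given collision comes from at most $45$ points of the surface.
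\end{proof}

Over $\Q$ the coordinate $x$ in (1) determines $y$, so Corollary \ref{introtwist} follows. Part (2) supplies a form satisfying the hypothesis of \cite[Theorem 1.1]{Po}.

\begin{corollary}
Suppose the weak $abc$ conjecture holds over the number field $K$. Every quasi-projective variety $X$ over $K$ has an open subset that contains $X(K)$ and carries a regular function injective on $X(K)$.
\end{corollary}

\begin{proof}
Embed $X$ in $\PP^d$, and let $Q$ be the norm form of an extension of $K$ of degree $d+1$. The open set $Q\ne0$ contains $\PP^d(K)$ and is affine. Embed it in an affine space of some dimension $m$, and restrict the polynomial $f_m$ of Theorem \ref{main3}.
\end{proof}

\section{Deciding injectivity}

Hilbert's Tenth Problem over $\Q$ has recently been given a negative solution by OpenAI \cite{OAIH10}; see also M.~Bhargava and A.~Burungale \cite{BB}. With that result, the next corollary shows that under its hypothesis no algorithm recognizes injective polynomials.

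\begin{corollary}
Suppose the weak $abc$ conjecture holds over $\Q$. The problem of deciding whether a given $g\in\Z[x_1,\dots,x_m]$ is injective on $\Q^m$, with $m$ part of the input, is Turing equivalent to Hilbert's Tenth Problem over $\Q$.
\end{corollary}

\begin{proof}
Failure of injectivity is an existential statement about $\Q$, which gives one reduction. For the other, fix an injective form $f$ of odd degree. By \eqref{iterate} we can compute $f_m$ from $m$. Given $P\in\Z[x_1,\dots,x_m]$, the polynomial
$$
f_{m+1}\bigl(x_1,\dots,x_m,\;y\,P(x_1,\dots,x_m)\bigr)
$$
is injective on $\Q^{m+1}$ if and only if $P$ has no rational zero.
\end{proof}

\section{Forms without repeated factors}

Repeated factors are essential to our argument. When all the exponents are equal, a collision still shows that $s$ and $t$ are congruent to marks modulo many of the same primes, but they need not be congruent to the same mark. So we say nothing about Zagier's polynomial, and we leave the following question open.

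\begin{question}
Does the $abc$ conjecture imply that some squarefree binary form is injective on $\Q\times\Q$?
\end{question}

\end{document}
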